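\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\M{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Xc{{\mathcal X}}
\newcommand\ee{{\mathrm e}}
\newcommand\sa{{\mathrm{sa}}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\LIM{\operatorname{LIM}}

\begin{document}

\title[Copies of $\ell_q$]{Copies of $\ell_q$ in quasi-Banach spaces of measurable operators}
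\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite dimensional quasi-Banach space that embeds into the measurable operators of a tracial von Neumann algebra, with the topology of convergence in measure, contains $\ell_q$ for some $0<q\le2$. This is the noncommutative version of Aldous' theorem at the endpoint $p=0$. It follows that the same conclusion holds for infinite dimensional closed subspaces of the $L_p$-space of an arbitrary von Neumann algebra when $0<p<1$. We also show that saturation by the spaces $\ell_q$ passes from any order continuous symmetric quasi-Banach function space on $(0,1)$ to the corresponding spaces of operators.
\end{abstract}

\maketitle

\section{Introduction}

Aldous~\cite{Al} showed, using exchangeable sequences and random measures, that every infinite dimensional closed subspace of $L_1(0,1)$ contains $\ell_q$ for some $1\le q\le 2$. Krivine and Maurey~\cite{KM} traced this to a property that they called stability: the two iterated limits of $\|x_m+y_n\|$ agree for bounded sequences. Guerre and Levy~\cite{GL} proved that $q$ can be taken to be the supremum of the Rademacher types of the subspace. Local convexity turned out to be unnecessary. Bastero~\cite{Ba} carried the theory of stable spaces over to $L_p$ for $0<p<1$, and the factorization theory of Nikishin and Maurey~\cite{Ni,Ma} places every quasi-Banach subspace of $L_0$ inside some $L_p$.

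The noncommutative problem cannot be treated by stability, since Marcolino Nhany~\cite{MN} found that noncommutative $L_p$-spaces, for $1\le p<\infty$ and $p\ne2$, are stable only over algebras of type~I. For $p>2$, Raynaud and Xu~\cite{RX} proved that a closed subspace either is Hilbertian or contains $\ell_p$. For $1\le p<2$, Junge and Parcet~\cite{JP} proved the analogue of Rosenthal's embedding theorem, and the analogue of Aldous' theorem was recently obtained by Gao and Huang~\cite[Theorem~D]{GH}. Their result is the closest one to ours.

In this paper we settle the remaining range $0\le p<1$. The main result, Theorem~\ref{thm:main}, says that every infinite dimensional, closed, locally bounded subspace of $L_0(\M,\tau)$ contains some $\ell_q$ with $0<q\le2$, for any von Neumann algebra $\M$ with a faithful normal tracial state $\tau$. From it we deduce the result for Haagerup's $L_p$-spaces, for all $0<p<2$ at once (Corollary~\ref{cor:Lp}), and for symmetric spaces of operators (Corollary~\ref{cor:sym}).

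In this range, conditional expectations are not defined on the spaces in question, and neither duality nor the usual martingale inequalities can be used. We therefore apply conditional expectations only to bounded functions of the operators. We estimate sums of conditionally independent operators through their resolvents (\S\ref{sec:sums}), and we make these estimates applicable by a change of density that nearly minimizes a Fuglede--Kadison determinant (\S\ref{sec:density}). This use of determinants is modeled on operator scaling, as in Gurvits~\cite{Gu}. For Rademacher sums, lower estimates with $p<1$ are due to Pisier and Ricard~\cite{PR} and Cadilhac~\cite{Ca}.

We then find a limit distribution whose independent copies behave like the basis of $\ell_q$ (\S\ref{sec:types}). The appeal to a point of continuity there is taken from Krivine and Maurey, while a transfinite construction replaces their commutative convolution. In \S\ref{sec:common} we find one density that serves for all coefficients simultaneously, and in \S\ref{sec:main} we return from the limit distribution to the given space.

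\section{Preliminaries and Definitions}

Unless otherwise stated, von Neumann algebras carry a faithful normal tracial state $\tau$, and inclusions preserve it. For $\M\subseteq\Nc$, we write $E$ for the conditional expectation onto $\M$. We refer to~\cite{FK} for the algebra $L_0(\Nc)$ of measurable operators and their singular numbers $\mu_t$. The letter $C$ denotes constants that may change from line to line, and $\asymp$ means equivalence up to universal constants.

Let $\rk x$ be the trace of the support of $|x|$, and put
\[
\phi(x)=\tau\big(\min(1,|x|^2)\big)=\min\{\|y\|_2^2+\rk w\mid x=y+w\}.
\]
The second equality follows from $\mu_{t+\rk w}(y+w)\le\mu_t(y)$. Thus $\phi^{1/2}$ is subadditive, and it defines the topology of convergence in measure. For bounded $a,b$ and a projection $e$, we have
\[
\phi(axb)\le\max(1,\|a\|^2\|b\|^2)\,\phi(x),\qquad \phi(x)\le\phi(exe)+2\tau(1-e).
\]
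Also $\phi(x)\le\|x\|_r^r$ for $0<r\le2$. We will use the functions
\[
\alpha(t)=\frac{t^2}{1+t^2},\qquad\beta(t)=\frac t{1+t^2},\qquad
\chi(t)=\begin{cases}t,&|t|\le1\\ 1/t,&|t|\ge1,\end{cases}
\]
which are continuous on $\mathbb R\cup\{\infty\}$. For self-adjoint $x$, let $\Lambda(x)=\tau(\log(1+x^2))$. Then $\Lambda(cxc^*)\le\Lambda(x)$ for contractions $c$, and
\begin{equation}\label{eq:compare}
\tfrac12\phi(x)\le\tau(\alpha(x))\le\phi(x),\qquad
\tau(\alpha(x))\le\Lambda(x)\le2\sum_{k\ge0}\phi(2^{-k}x).
\end{equation}

\begin{defi}
Let $x_1,\ldots,x_k\in L_0(\Nc)_\sa$, where $\Nc\supseteq\M$. A {\em word} in these operators is a finite product of elements of $\M$ and elements $f(x_i)$ with $f\in C(\mathbb R\cup\{\infty\})$. The {\em type} of $(x_1,\ldots,x_k)$ over $\M$ is the function that assigns to each word its trace. Types are given the topology of pointwise convergence.
\end{defi}

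We often use the same letter for a type and for an operator realizing it. If $\M$ has separable predual, then the space of types is separable and metrizable. When types converge, the conditional expectations of words converge weak$^*$. A convergent sequence of types is bounded in measure. Conversely, a family of tuples that is bounded in measure defines a tuple of measurable operators in the tracial ultraproduct, which realizes the ultralimit of the types. Algebraic operations on such families are computed coordinatewise, because truncation at a large height is a perturbation of uniformly small rank. In particular, linear combinations and the maps $x\mapsto bxb^*-m$, for $b\in\M$ and $m\in L_0(\M)_\sa$, commute with these limits.

\begin{defi}
Two tuples are {\em independent} over $\M$ if $\tau(vw)=\tau(E(v)E(w))$ for all words $v$ in the first and $w$ in the second. A sequence is {\em successively independent} if each term is independent of the tuple of its predecessors. A {\em balanced sum} of types $t_1,\ldots,t_k$ is an operator
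\[
S=\sum_{j=1}^k(x_j-x_j'),
\]
where $x_1,x_1',\ldots,x_k,x_k'$ are successively independent and both $x_j$ and $x_j'$ have type $t_j$.
\end{defi}

The types $t_j$ do not determine the distribution of $S$; for instance, the summands may commute or may be free. We will measure $S$ by the following quantities, which do depend only on the types:
\[
\delta(x)=\inf_{m\in\M_\sa}\phi(x-m),\qquad
N(t_1,\ldots,t_k)=\inf_e\Big(\tau(1-e)+\sum_j\delta(et_je)\Big),
\]
where $e$ runs over the projections of $\M$. Both are upper semicontinuous, being infima of continuous functions. The number $\delta(exe)$ increases with $e$, and
\[
\delta(\lambda x)\le\max(1,\lambda^2)\delta(x)\quad(\lambda\in\mathbb R),\qquad\tfrac12\delta(x)\le N(x)\le\delta(x).
\]
For a finite list $a=(a_1,\ldots,a_k)$ of real numbers, we write $N(ax)$ for $N(a_1x,\ldots,a_kx)$.

\section{Two estimates for sums of operators}\label{sec:sums}

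In this section we estimate a sum in terms of conditional expectations of its summands. We allow an error in independence, which will be needed in \S\ref{sec:main}. For self-adjoint $S$, let $G(S)=(1-iS)^{-1}$. Note that $\re G(S)=1-\alpha(S)$ and $|G(S)-1|^2=\alpha(S)$.

\begin{lemma}\label{lem:step}
Let $S$ and $x$ be self-adjoint, and let $\nu=\tau(\alpha(x))$ and $\kappa=\tau(\alpha(S)\alpha(x))$. Then $\|G(S+x)-G(S)\|_2\le3\sqrt\nu$ and
\[
\tau(\alpha(S+x))-\tau(\alpha(S))\ge\nu-21\sqrt{\kappa\nu}+\im\tau\big(G(S)^2\beta(x)\big).
\]
\end{lemma}
\begin{proof}
Write $G=G(S)$, $G'=G(S+x)$ and $W=ixG'$, so that $G'-G=GW$. Since $\|G'-G\|\le2$, we have $\|G'-G\|_2^2\le4\phi(x)\le8\nu$.

Let $T=x(1-ix)^{-1}=\beta(x)+i\alpha(x)$ and $K=iT(G-1)$. Then $\|T\|_2^2=\nu$ and $\|K\|_2^2=\kappa\le\nu$. From $(1+iT)W=iTG'=iT(G+GW)$ we get $W=iTG+KW$. Split $K=K_1+K_2$ spectrally, with $\|K_1\|\le\frac12$, $\|K_1\|_2^2\le\kappa$ and $\rk K_2\le4\kappa$. Then
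\[
G'-G-iGTG=iG(1-K_1)^{-1}K_1TG+G(1-K_1)^{-1}K_2W .
\]
The left side has norm at most $3$. The first term on the right has norm at most $1$ and $L_1$-norm at most $2\sqrt{\kappa\nu}$. Hence the second has norm at most $4$, and its rank is at most $4\kappa$. So the left side has $L_1$-norm at most $18\sqrt{\kappa\nu}$, and
\[
-\re\tau(G'-G)\ge\re\tau(G^2\alpha(x))+\im\tau(G^2\beta(x))-18\sqrt{\kappa\nu}.
\]
Finally, $\re G^2=(1-\alpha(S))(1-2\alpha(S))\ge1-3\alpha(S)$.
\end{proof}

Now let $x_1,\ldots,x_{2k}\in L_0(\Nc)_\sa$ be arbitrary, and let $t_1,\ldots,t_{2k}$ be types over $\M$ with $t_{2l}=-t_{2l-1}$. Put
\[
v_j=E(\alpha(t_j)),\qquad w_j=E(\beta(t_j)),\qquad V=\sum_jv_j .
\]
Let $S_j=x_1+\cdots+x_j$ and $Y_l=\chi(x_1)+\cdots+\chi(x_{2l})$. With $\lambda_0=10^{-3}$, define Cuculescu's projections~\cite{Cu} by $e_0=1$ and
\[
e_l=e_{l-1}-1_{(\lambda_0^2,\infty)}(e_{l-1}Y_l^2e_{l-1}).
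\]
For $j\in\{2l+1,2l+2\}$, the {\em test operators} at step $j$ are
\[
1,\quad G(S_{j-1})^2,\quad\alpha(S_{j-1}),\quad Y_l,\quad e_lY_l+Y_le_l .
\]
They are bounded and lie in $W^*(x_1,\ldots,x_{j-1})$. The {\em defect} of $(x_j)$ with respect to $(t_j)$ is
\[
\varepsilon=\sum_j\max_{a,f}\big|\tau\big(a\,(f(x_j)-E(f(t_j)))\big)\big|,
\]
where $a$ runs over the test operators at step $j$ and $f$ over $\{\alpha,\beta,\chi\}$. It vanishes if the $x_j$ are successively independent and have the types $t_j$.

\begin{prop}\label{prop:sum}
There is a universal constant $C_0\ge1$ such that, in this situation,
\[
\tfrac12\tau(V)-C_0\Big(\tau(Vf)+\sum_j\|w_j\|_2^2+\varepsilon\Big)\le\phi(S_{2k})\le C_0(\tau(V)+\varepsilon)
\]
for some projection $f\in\Nc$ with $\tau(f)\le C_0(\tau(V)+\varepsilon)$.
\end{prop}
\begin{proof}
Let $\nu_j=\tau(\alpha(x_j))$ and $\nu=\sum_j\nu_j$, so that $|\nu-\tau(V)|\le\varepsilon$. Let $d_l=Y_l-Y_{l-1}$. Since $\chi^2\le2\alpha$, we have $\sum_l\|d_l\|_2^2\le4\nu$. Since $\chi$ is odd, $E(\chi(t_{2l-1}))+E(\chi(t_{2l}))=0$. Therefore $\|Y_k\|_2^2\le4\nu+2\varepsilon$. As $\rk(S_{2k}-Y_k)\le2\nu$, this proves the upper bound. In the same way,
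\[
\lambda_0^2\tau(1-e_k)\le\sum_l\tau((e_{l-1}-e_l)Y_l^2)
\le\sum_l\tau\big(e_{l-1}(Y_l^2-Y_{l-1}^2)\big)\le4\nu+\varepsilon .
\]
Let $f$ be the join of $1-e_k$ and all the projections $1_{(\lambda_0,\infty)}(|x_j|)$. Then $\tau(f)\le\lambda_0^{-2}(6\nu+\varepsilon)$. We have $S_{2l}(1-f)=Y_l(1-f)$, so $\|S_j(1-f)\|\le2\lambda_0$ for every $j$. It follows that $\alpha(S_j)\le2f+8\lambda_0^2$. Thus the numbers $\kappa_j=\tau(\alpha(S_{j-1})\alpha(x_j))$ satisfy
\begin{equation}\label{eq:kappa}
\sum_j\kappa_j\le2\tau(Vf)+8\lambda_0^2\tau(V)+\varepsilon .
\end{equation}

We add the inequalities of Lemma~\ref{lem:step} for the pairs $(S_{j-1},x_j)$ and replace $\beta(x_j)$ by $w_j$, at a total cost of $\varepsilon$. For odd $j$ we have $w_{j+1}=-w_j$, and
\[
\big|\tau\big((G(S_{j-1})^2-G(S_j)^2)w_j\big)\big|\le6\sqrt{\nu_j}\,\|w_j\|_2\le\tfrac18\nu_j+72\|w_j\|_2^2 .
\]
Also $21\sqrt{\kappa_j\nu_j}\le\frac18\nu_j+882\kappa_j$. Hence
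\[
\phi(S_{2k})\ge\tfrac34\nu-882\sum_j\kappa_j-72\sum_j\|w_j\|_2^2-\varepsilon,
\]
and the lower bound follows from~\eqref{eq:kappa}.
\end{proof}

\section{Changes of density}\label{sec:density}

The lower bound in Proposition~\ref{prop:sum} is useful only when $V$ is not concentrated on a small projection. In this section we arrange this by replacing $x_j$ with $bx_jb^*$.

\subsection{Nearly minimizing densities}

\begin{lemma}\label{lem:convex}
Let $x$ be self-adjoint with $\Lambda(x)<\infty$ and let $h\in\M_\sa$. Then $t\mapsto\Lambda(\ee^{th}x\ee^{th})$ is convex. If $\|h\|\le1$, then, with $C$ universal,
\[
0\le\Lambda(\ee^hx\ee^h)-\Lambda(x)-4\tau(\alpha(x)h)\le C\|h\|^2\Lambda(x).
\]
\end{lemma}
\begin{proof}
By truncation and dominated convergence of singular numbers, we may assume $x$ is bounded. Let $x_t=\ee^{th}x\ee^{th}$, $G=G(x_t)$ and $D=G-1$. The first derivative of $\Lambda(x_t)$ is $4\tau(\alpha(x_t)h)$. The derivative of $G$ is $GhD+DhG$, so the second derivative of $\Lambda(x_t)$ is
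\[
8\tau(\alpha(x_t)h^2)-8\re\tau(DhDh).
\]
Since $|\tau(DhDh)|\le\|Dh\|_2^2=\tau(\alpha(x_t)h^2)$, this lies between $0$ and $16\|h\|^2\tau(\alpha(x_t))$. For $\|th\|\le1$ we have $\tau(\alpha(x_t))\le\ee^4\Lambda(x)$.
\end{proof}

Let $\Gc$ be the group of invertible elements of $\M$, and let
\[
P(b)=\tau(b^*b-1-\log b^*b)\ge0\qquad(b\in\Gc).
\]
By an {\em $\eta$-minimizer} of a function we mean a point where it is within $\eta$ of its infimum. We regard $L_1(\M)$ as a subspace of $\M^*$.

\begin{lemma}\label{lem:critical}
Let $F:\Gc\to[0,\infty)$ satisfy $F(cb)\le F(b)$ for all $b\in\Gc$ and all contractions $c\in\Gc$. Suppose there is $L$ so that, for each contraction $b\in\Gc$, some self-adjoint $V_b\in\M^*$ satisfies
\[
F(\ee^hb)\le F(b)+4V_b(h)+L(1+F(b))\|h\|^2\qquad(h\in\M_\sa,\ \|h\|\le1).
\]
Let $\gamma>0$ and $0<\eta\le1$. Then $F+2\gamma P$ has $\eta$-minimizers that are contractions, and each such $b$ satisfies
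\[
\|V_b-\gamma(1-bb^*)\|_{\M^*}\le\big(1+L(1+F(b))+16\gamma\big)\sqrt\eta .
\]
\end{lemma}
\begin{proof}
Multiplying $b$ on the left by $\min(1,(bb^*)^{-1/2})$ yields a contraction and increases neither $F$ nor $P$. If $b$ is a contraction and $\|h\|\le1$, then multiplicativity of the Fuglede--Kadison determinant gives
\[
P(\ee^hb)\le P(b)-2\tau((1-bb^*)h)+8\|h\|^2 .
\]
Now compare the values of $F+2\gamma P$ at $b$ and at $\ee^hb$ for all $h$ of norm $\sqrt\eta$.
\end{proof}

To pass from a contraction $b\in\Gc$ back to a projection, we use $e_b=1_{[1/2,1]}(b^*b)$. It satisfies
\begin{equation}\label{eq:eb}
\tau(1-e_b)\le2\tau(1-bb^*),\qquad e_b=db\text{ for some }d\in\M\text{ with }\|d\|^2\le2 .
\end{equation}

\subsection{The size of a balanced sum}

\begin{prop}\label{prop:N}
Every balanced sum $S$ of $t_1,\ldots,t_k$ satisfies $\phi(S)\asymp N(t_1,\ldots,t_k)$.
\end{prop}
\begin{proof}
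For any projection $e\in\M$ and any $m_j\in\M_\sa$, the operator $eSe$ is a balanced sum of the types $et_je-m_j$. So $\phi(S)\le CN(t_1,\ldots,t_k)$ by Proposition~\ref{prop:sum}.

For the converse, we may assume the $t_j$ are bounded, since truncation is a perturbation of arbitrarily small rank. Let $\gamma=1/(8C_0^2)$, and for $m\in\M_\sa^k$ put
\[
F_m(b)=\sum_j\Lambda(b(t_j-m_j)b^*).
\]
Let $(b,m)$ be an $\eta$-minimizer of $F_m(b)+2\gamma P(b)$ with $b$ a contraction. Then $F_m(b)\le F_0(1)+1$. Put $z_j=b(t_j-m_j)b^*$ and $V_0=\sum_jE(\alpha(z_j))$. By Lemmas~\ref{lem:convex} and~\ref{lem:critical},
\[
\|V_0-\gamma(1-bb^*)\|_1=o(1)\qquad(\eta\to0).
\]
The function $t^2-\log(1+t^2)$ is convex, so for self-adjoint $w$ we have
\[
\Lambda(z_j-w)\le\Lambda(z_j)-2\tau(\beta(z_j)w)+\|w\|_2^2 .
\]
Taking $w=E(\beta(z_j))$ and changing $m_j$ accordingly shows that $\sum_j\|E(\beta(z_j))\|_2^2\le\eta$.

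We apply Proposition~\ref{prop:sum} to $bSb^*$, which is a balanced sum of the $z_j$. Here $\varepsilon=0$, $V=2V_0$ and $\tau(Vf)\le4C_0\gamma\tau(V_0)+o(1)$. Hence
\[
\phi(S)\ge\phi(bSb^*)\ge\tfrac12\tau(V_0)-o(1).
\]
On the other hand, \eqref{eq:eb} gives
\[
\tau(1-e_b)+\sum_j\phi(e_b(t_j-m_j)e_b)\le(2/\gamma+8)\tau(V_0)+o(1).
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\subsection{Two embeddings}

The next two propositions reduce all the spaces that interest us to a single situation.

\begin{prop}\label{prop:Haagerup}
Let $\Ac$ be an arbitrary von Neumann algebra and let $0<p<2$. Then $L_p(\Ac)_\sa$ is isomorphic to a real subspace of $L_0(\Nc)_\sa$ for some tracial $\Nc$.
\end{prop}
\begin{proof}
Haagerup's space $L_p(\Ac)$ consists of measurable operators for a semifinite algebra $(\Rc,\Tr)$, and its elements satisfy $\Tr(1_{(t,\infty)}(|x|))=t^{-p}\|x\|_p^p$ (see~\cite{Te}). Thus $\Tr\alpha(x)=c_p\|x\|_p^p$ for self-adjoint $x$, where $0<c_p<\infty$.

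Let $e\in\Rc$ be a projection of finite trace and let $k>\Tr e$ be an integer. Give $e\Rc e\oplus e\Rc e\oplus\mathbb C$ the tracial state that equals $\Tr/4k$ on each of the first two summands. Let $J_ex$ be the sum of the $2k$ copies of $exe\oplus(-exe)\oplus0$ in the $2k$-fold tensor power of this algebra. Proposition~\ref{prop:sum} applies over $\M=\mathbb C$, with $w_j=0$ and $V=\Tr\alpha(exe)$, and gives
\[
\tfrac12V-C_0^2V^2\le\phi(J_ex)\le C_0V .
\]
As $e$ increases through the projections of finite trace, $V$ increases to $c_p\|x\|_p^p$. So $(J_ex)_e$ is bounded in measure. The ultraproduct $J$ of the linear maps $J_e$ therefore exists, and $\phi(Jx)$ is comparable to $\|x\|_p^p$ for small $\|x\|_p$.
\end{proof}

By the Aoki--Rolewicz theorem, the topology of a locally bounded space is given by an $s$-norm for some $0<s\le1$. The use of heavy-tailed random coefficients in the next proof comes from the commutative theory~\cite{Ni,Ma}.

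\begin{prop}\label{prop:Lr}
Let $X\subseteq L_0(\M)_\sa$ be a real subspace whose topology is given by an $s$-norm $\|\cdot\|_X$, and let $0<r<s$. Then there are a linear map $J:X\to L_0(\Nc)_\sa$ and constants $C,\theta>0$ such that $\|Jy\|_r\le C\|y\|_X$ for all $y$, and $\phi(Jy)\ge\theta$ whenever $\|y\|_X\ge1$.
\end{prop}
\begin{proof}
Choose $\theta$ so that $\phi(y)\ge2\theta$ when $\|y\|_X\ge1$. It suffices to find, for every finite subset $A$ of the unit ball of $X$, a projection $e$ with $\tau(1-e)\le\theta/2$ and $\|eye\|_r\le C$ for $y\in A$, where $C$ does not depend on $A$. Indeed, we may then take for $J$ an ultraproduct of these compressions.

Choose a projection $e_0$ with $\tau(1-e_0)\le\theta/4$ such that $e_0ye_0$ is bounded for all $y\in A$. Let $y_b=be_0ye_0b^*$ and, for $R\ge1$ to be chosen, let
\[
F(b)=\sum_{y\in A}\big(\|y_b\|_r^r-R\big)_+^2 .
\]
The function $|t|^r$ is a multiple of $\int_0^\infty\log(1+t^2/\lambda^2)\lambda^{r-1}\,d\lambda$. Integrating Lemma~\ref{lem:convex} therefore gives
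\[
\|\ee^hy_b\ee^h\|_r^r=\|y_b\|_r^r+2r\tau(|y_b|^rh)+O(\|h\|^2),
\]
uniformly for contractions $b$. So Lemma~\ref{lem:critical} applies with
\[
V_b=\sum_y\omega_y|y_b|^r,\qquad\omega_y=r\big(\|y_b\|_r^r-R\big)_+ .
\]
For any $0<\eta\le1$, it yields a contraction $b$ with $\|V_b-(1-bb^*)\|_1\le\eta$. Then $\tau(V_b)\le2$, so $\sum_y\omega_y\le2/R$ and $\|y_b\|_r^r\le R+2/r$ for $y\in A$.

We claim that $\tau(V_b)$ is small. Let $Z$ be a symmetric random variable with $\mathbb P(|Z|>t)=t^{-r}$ for $t\ge1$. As $\lambda\downarrow0$, the function $\lambda^{-r}\mathbb E\,\alpha(\lambda Zt)$ increases to $c_r|t|^r$, for a constant $c_r$. Let $\gamma=1/(4C_0^2)$, let $Z_{y,j}$ be independent copies of $Z$, and consider
\[
S_n=\sum_{y\in A}\sum_{j=1}^{2n}\Big(\frac{\gamma\omega_y}{2nc_r}\Big)^{1/r}Z_{y,j}\,y\in L_0(L_\infty\overline\otimes\M).
\]
The operator $be_0S_ne_0b^*$ is a balanced sum over $\M$ for which $w_j=0$ and $V$ increases to $\gamma V_b$ as $n\to\infty$. In Proposition~\ref{prop:sum} we have $\tau(Vf)\le\gamma(C_0\tau(V)+\eta)$, so
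\[
\liminf_n\phi(S_n)\ge\gamma\big(\tfrac14\tau(V_b)-C_0\eta\big).
\]
On the other hand, $\mathbb E\min(1,|\lambda Z|^s)\le\frac s{s-r}\lambda^r$. Regarding $S_n$ as a random element of $X$, we get, for all $\rho>0$,
\[
\phi(S_n)\le\sup_{\|y\|_X\le\rho}\phi(y)+\mathbb P(\|S_n\|_X>\rho)
\le\sup_{\|y\|_X\le\rho}\phi(y)+\frac{C}{\rho^rR}.
\]
Thus we can choose $\rho$, $R$ and $\eta$, independently of $A$, so that $\tau(1-bb^*)\le\theta/8$. By~\eqref{eq:eb}, the projection $e=e_0\wedge e_b$ is as required.
\end{proof}

\section{Types that behave like the basis of $\ell_q$}\label{sec:types}

In this section and the next, $\M$ has separable predual, $0<r\le\frac12$, and $X$ is an infinite dimensional real subspace of $L_{2r}(\M)_\sa$ on which $\|\cdot\|_r$ and $\|\cdot\|_{2r}$ are equivalent. Let $\Xc$ be the closure of the set of types of elements of $X$.

By the Paley--Zygmund inequality, there is $0<\theta<1$ such that
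\begin{equation}\label{eq:PZ}
\tau\big(1_{(\theta\|x\|_r,\infty)}(|x|)\big)\ge\theta
\end{equation}
for all nonzero $x\in X$. So a sequence in $X$ whose types converge is bounded in $L_{2r}$. By uniform integrability, the equivalence of the two quasi-norms and~\eqref{eq:PZ} extend to $\Xc$. Moreover, $\|\cdot\|_r$ is continuous on $\Xc$, and closed bounded subsets of $\Xc$ are compact.

\begin{thm}\label{thm:type}
There are $x\in\Xc$, $q\in(0,2]$ and constants $c_*,C>0$ such that, for every finite real list $a$,
\begin{enumerate}[(i)]
\item\label{it:upper} some projection $e\in\M$ satisfies $\tau(1-e)+\sum_j\phi(a_j\,exe)\le C\|a\|_q^r$,
\item\label{it:lower} if $\|a\|_q\ge1$, then $N(ax)\ge c_*$.
\end{enumerate}
\end{thm}

The proof needs two preliminary constructions. The first provides coherent joint distributions for independent copies. Condition (b) below is order independence, in the sense of K\"ostler~\cite{Ko}.

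\begin{defi}
An {\em independent system} is a set $I$, together with a type of $k$-tuples for each finite sequence $(i_1,\ldots,i_k)$ in $I$, repetitions allowed, such that
\begin{enumerate}[(a)]
\item deleting a term of the sequence corresponds to deleting that coordinate of the tuple,
\item each initial segment of the tuple is independent of the complementary final segment,
\item each real linear combination of the coordinates has its type in $\Xc$.
\end{enumerate}
A {\em block} over $J\subseteq I$ is an ordered formal expression $a_1i_1+\cdots+a_ki_k$ with $i_j\in J$ and $a_j\in\mathbb R$.
\end{defi}

A block has a type in $\Xc$, and a finite sequence of blocks has a joint type, obtained by concatenating them. Different occurrences of the same symbol always stand for independent copies. The set $X$, with the actual joint types of its elements, is an independent system.

\begin{lemma}\label{lem:adjoin}
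Let $(s_n)$ be a sequence of blocks over $I$ with $\sup_n\|s_n\|_r<\infty$, and fix a free ultrafilter on $\mathbb N$. Adjoin a symbol $g$ to $I$. For a sequence in which $g$ occurs $k$ times, replace these occurrences, in order, by $s_{n_1},\ldots,s_{n_k}$, and take the iterated ultralimit $\lim_{n_1}\cdots\lim_{n_k}$ of the resulting types. Then $I\cup\{g\}$ is an independent system.
\end{lemma}
\begin{proof}
Conditions (a) and (c) pass to limits. For (b), let $v$ and $w$ be words in the two segments. Before the limits are taken, $\tau(vw)=\tau(E(v)E(w))$. By (a), $E(v)$ depends only on the indices $n_i$ that belong to the initial segment, and $E(w)$ only on the others. The weak$^*$ limits can therefore be taken in one factor at a time.
\end{proof}

We call $g$ the {\em limit} of $(s_n)$. For the second construction, fix an element $g$ of an independent system. For a finite real list $c$, put
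\[
s(c)=c_1g-c_1g+\cdots+c_kg-c_kg,\qquad D_c(e)=\sum_j\delta(c_j\,ege),
\]
and $\|c\|_g=\|s(c)\|_r$. The quantity $\|c\|_g^r$ is subadditive under concatenation of lists. Proposition~\ref{prop:N} gives $\phi(s(c))\asymp N(cg)$. Since $s(c)-s(c)=s(c,-c)$, it also gives
\begin{equation}\label{eq:nonconst}
4\delta(s(c))\ge\phi(s(c,-c))\ge C^{-1}\phi(s(c)).
\end{equation}

\begin{defi}
Let $0<\epsilon<1$. The list $c$ is {\em $(q,\epsilon)$-regular} for $g$ if there is a projection $e_0\in\M$ with $\tau(1-e_0)\le\epsilon$ such that
\[
\lambda^{-q}D_{\lambda c}(e)\le4\mu^{-q}D_{\mu c}(e)+\epsilon
\]
for all projections $e\le e_0$ in $\M$ and all $\lambda,\mu\in[\epsilon,1/\epsilon]$.
\end{defi}

\begin{remark}\label{rem:concat}
Fix $a_1,\ldots,a_k\in\mathbb R$ and $\epsilon$. If $c^1,\ldots,c^k$ are $(q,\epsilon')$-regular with $\epsilon'$ small enough, then the concatenation $(a_1c^1,\ldots,a_kc^k)$ is $(q,\epsilon)$-regular. To see this, intersect the projections and add the inequalities. What matters is that the constant $4$ does not grow.
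\end{remark}

The damping at a critical exponent in the next proof follows the idea of Patterson's construction~\cite{Pa}.

\begin{lemma}\label{lem:regular}
If $\delta(g)>0$, then there is $q=q(g)\in[r,2]$ such that, for every $\epsilon$, some $(q,\epsilon)$-regular list $c$ has $\|c\|_g=1$.
\end{lemma}
\begin{proof}
Let $1_k$ be the list of $k$ ones. We have $\|1_k\|_g\le Ck^{1/r}$. Also $N(k^{-1/2}1_kg)\ge N(g)>0$, so $\|1_k\|_g\ge C^{-1}\sqrt k$. Define $q\in[r,2]$ and $\nu_l$ by
\[
\frac1q=\limsup_l\frac{\log_2\|1_{2^l}\|_g}l,\qquad\nu_l=2^{-l/q}\|1_{2^l}\|_g .
\]
For each $\eta>0$ there are arbitrarily large $l_0$ such that
\begin{equation}\label{eq:touch}
\nu_l\le2^{\eta|l-l_0|}\nu_{l_0}\qquad(l\ge0).
\end{equation}
Indeed, $2^{\eta l}\nu_l$ is unbounded, so there is a large $l_1$ at which it exceeds all its earlier values. Since $2^{-\eta l}\nu_l\to0$, we can take $l_0$ to maximize $2^{-\eta l}\nu_l$ over $l\ge l_1$. This gives~\eqref{eq:touch} for $l\ge l_1$. It also gives $\nu_{l_1}\le\nu_{l_0}$, and hence~\eqref{eq:touch} for $l<l_1$.

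For $\lambda,\mu\in[\epsilon,1/\epsilon]$, let $n$ be the integer with $2(\lambda/\mu)^q\le2^{-n}<4(\lambda/\mu)^q$. Then $|n|\le n_0$ for a positive integer $n_0$ depending only on $\epsilon$ and $q$. Put $\eta=1/(2qn_0)$, let $L>n_0$ be a large integer, and choose $l_0\ge L$ satisfying~\eqref{eq:touch}. Let $c$ consist of one level for each $l$ with $|l-l_0|\le L$, the level $l$ having $2^l$ entries equal to
\[
\gamma_l=t\,\nu_{l_0}^{-1}\,2^{-l/q-2\eta|l-l_0|}.
\]
Here $t>0$ is chosen so that $\|c\|_g=1$. The level $l_0$ of $c/t$ has norm $1$, and $N$ increases when entries are added. By~\eqref{eq:PZ} and Proposition~\ref{prop:N}, it follows that $t$ is bounded by a constant depending only on $\theta$ and $r$.

By~\eqref{eq:touch}, the level $l$ has norm at most $t2^{-\eta|l-l_0|}$. Let $d$ be the list formed by the $2n_0$ levels with $|l-l_0|>L-n_0$. For $L$ large enough, $N(\epsilon^{-1}dg)\le C\|\epsilon^{-1}d\|_g^r<\epsilon^{1+q}$. So there is $e_0$ with $\tau(1-e_0)\le\epsilon$ and $\lambda^{-q}D_{\lambda d}(e)\le\epsilon$ for all $e\le e_0$ and $\lambda\in[\epsilon,1/\epsilon]$. For each remaining level $l$, the level $l+n$ occurs in $c$ and $\mu\gamma_{l+n}\ge\lambda\gamma_l$. Therefore
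\[
\lambda^{-q}\,2^l\delta(\lambda\gamma_l\,ege)\le4\mu^{-q}\,2^{l+n}\delta(\mu\gamma_{l+n}\,ege).
\]
Summing over these $l$ shows that $c$ is $(q,\epsilon)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Starting from the independent system $X$, we adjoin elements $g_\xi$ with $\delta(g_\xi)>0$, one for each countable ordinal $\xi$. Since $X$ is infinite dimensional, it contains a bounded sequence $(y_n)$ with $\inf_{n\ne n'}\phi(y_n-y_{n'})>0$. Let $g_0$ be its limit. If $\phi(g_0-m)<\epsilon$, then $\phi(y_n-y_{n'})<4\epsilon$ for some $n\ne n'$. Thus $\delta(g_0)>0$.

For $\xi>0$, choose ordinals $\xi_n<\xi$ such that, for each $\zeta<\xi$, eventually $\xi_n\ge\zeta$. Let $s_n$ be the block $s(c)$ over $\{g_{\xi_n}\}$ for a $(q(g_{\xi_n}),2^{-n})$-regular list $c$ of norm $1$, and let $g_\xi$ be the limit of $(s_n)$. Then $\delta(g_\xi)>0$, by~\eqref{eq:PZ}, \eqref{eq:nonconst} and upper semicontinuity of $\delta$.

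Let $\Cc_\xi$ be the closure of the set of types of blocks over $\{g_\xi\}$. Every block over $\{g_\zeta\mid\zeta\ge\xi\}$ has its type in $\Cc_\xi$. This follows by induction on the largest $\zeta$ that occurs: if $\zeta>\xi$, then the definition of $g_\zeta$ expresses the type as a limit of types of blocks with indices in $[\xi,\zeta)$. Thus the $\Cc_\xi$ are decreasing closed subsets of a separable metrizable space, and $\Cc_\xi=\Cc_{\xi+1}$ for some countable $\xi$. Write $\Cc=\Cc_\xi$, $g=g_\xi$ and $q=q(g)$.

The space $\Cc$ is locally compact, and $\Cc\setminus\{0\}$ is open in it and nonempty. The functions $z\mapsto N(az)$, for rational lists $a$, are upper semicontinuous. By Baire's theorem they have a common point of continuity $z\in\Cc\setminus\{0\}$. Since $z\in\Cc_{\xi+1}$, Remark~\ref{rem:concat} shows that $z$ is the limit of the types of blocks $z_n=s(c^n)$ over $\{g\}$, where $c^n$ is $(q,2^{-n})$-regular. These types lie in $\Cc$. Hence $N(az_n)\to N(az)$ for rational $a$. Also $\delta(z)>0$, by~\eqref{eq:nonconst}.

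The block $\sum_ia_i(z_n-z_n)$ is a balanced sum of the types $a_iz_n$, and it is also equal to $s(a_1c^n,-a_1c^n,a_2c^n,-a_2c^n,\ldots)$. Applying Proposition~\ref{prop:N} to both descriptions, we get
\[
N(az_n)\asymp\inf_e\Big(\tau(1-e)+\sum_iD_{a_ic^n}(e)\Big).
\]
Suppose $\|a\|_q\le\|a'\|_q$. For large $n$, regularity gives
\[
\sum_iD_{a_ic^n}(e)\le4\sum_jD_{a'_jc^n}(e)+2^{-n}\|a'\|_q^q
\]
for all $e$ below a projection of trace at least $1-2^{-n}$. Intersecting with this projection and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:lq}
N(az)\le C\,N(a'z)\qquad(\|a\|_q\le\|a'\|_q)
\end{equation}
for rational lists, with $C$ universal. It extends to real lists because $N(az)$ increases with each $|a_i|$ and $N(2az)\le4N(az)$. Comparing with lists of length one, we find that $N(az)\le C\|z\|_r^r\|a\|_q^r$ for all $a$, and that $N(az)\ge N(z)/C>0$ when $\|a\|_q\ge1$.

Finally, adjoin the limit of $(z_n)$, again denoted by $z$, and let $x$ be the block $z-z$. Then $\phi(\lambda\,exe)\le4\delta(\lambda\,eze)$, which gives~\eqref{it:upper}. Applying Proposition~\ref{prop:N} in two ways to $\sum_ia_i(x-x)$ gives $N(ax)\asymp N(az)$, and hence~\eqref{it:lower}.
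\end{proof}

\section{A common density}\label{sec:common}

We keep $x$, $q$ and $c_*$ as in Theorem~\ref{thm:type}. The projection in part~\eqref{it:upper} of that theorem depends on the coefficients. Our first aim is to remove this dependence.

\begin{prop}\label{prop:weak}
For every $\epsilon>0$ there are a projection $e\in\M$ with $\tau(1-e)<\epsilon$ and a constant $A$ such that $\phi(\lambda\,exe)\le A\lambda^q$ for all $\lambda>0$.
\end{prop}
\begin{proof}
For $l\ge0$ and $b\in\Gc$, let $F_l(b)=2^l\Lambda(2^{-l/q}bxb^*)$; this depends only on $b^*b$. Let $\Fc$ be the convex hull of the functions $F_l$, and put
\[
U=\sup_{F\in\Fc}\ \inf_{b\in\Gc}\,(F+P)(b).
\]

We first show that $U<\infty$. Given $F=\sum_lt_lF_l$, let $a$ be the list having $\lceil t_l2^l\rceil$ entries equal to $2^{-l/q}$ for each $l$. Then $\|a\|_q^q\le3$ and $F(b)\le\sum_j\Lambda(a_jbxb^*)$. By Theorem~\ref{thm:type}\eqref{it:upper}, there are projections $e_k$ with
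\[
\tau(1-e_k)+\sum_j\phi(2^{-k}a_je_kxe_k)\le C2^{-kr}\qquad(k\ge0).
\]
Since $x\in L_{2r}$, we may take $e_k=1$ for all large $k$. Let $e_l'=\bigwedge_{k\ge l}e_k$, $e'_{-1}=0$ and $d_l=e_l'-e_{l-1}'$, and put $b=\sum_l2^{-l}d_l\in\Gc$. Then $\tau(d_l)\le C2^{-lr}$, so $P(b)\le C$. We have
\[
bxb=\sum_l2^{-l}\big(d_lxe_l'b+be_{l-1}'xd_l\big),
\]
and $e_l'\le e_{k+l}$. By subadditivity of $\phi^{1/2}$ and Minkowski's inequality,
\[
\Big(\sum_j\phi(2^{-k}a_jbxb)\Big)^{1/2}\le2\sum_l\big(C2^{-(k+l)r}\big)^{1/2}\le C2^{-kr/2}.
\]
Now~\eqref{eq:compare} gives $F(b)\le C$, with $C$ independent of $F$.

Next, suppose $b$ and $c$ are $\eta$-minimizers of $F+P$ for the same $F\in\Fc$. After multiplying $c$ on the left by a unitary, we have $c=\ee^hb$ with $h$ self-adjoint. Then
\[
P(\ee^{h/2}b)=\tfrac12\big(P(b)+P(c)\big)-\tfrac12\|b-c\|_2^2 .
\]
Together with the convexity in Lemma~\ref{lem:convex}, this gives $\|b-c\|_2^2\le2\eta$. Since $\|b\|_2^2\le2P(b)+2$, we obtain, for $\eta$ in a bounded range,
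\begin{equation}\label{eq:close}
\|b^*b-c^*c\|_1\le C\sqrt\eta .
\end{equation}

For $n\ge1$, choose $H_n\in\Fc$ with $\inf(H_n+P)\ge U-4^{-n}$ and a $4^{-n}$-minimizer $b_n$ of $H_n+P$. For every $F\in\Fc$ and $0<t\le\frac12$, there is $b\in\Gc$ with
\[
(1-t)(H_n+P)(b)+t(F+P)(b)\le U+4^{-n}.
\]
If $F=H_{n+1}$ and $t=\frac12$, then $b$ is a $4^{1-n}$-minimizer of both $H_n+P$ and $H_{n+1}+P$. By~\eqref{eq:close}, $b_n^*b_n$ therefore converges in $L_1(\M)$ to some $\rho\ge0$. If $F$ is arbitrary and $t=2^{-n}$, then $b$ is an $O(2^{-n})$-minimizer of $H_n+P$, while $(F+P)(b)\le U+2^{1-n}$. By~\eqref{eq:close}, these elements $b^*b$ also converge to $\rho$. Fatou's lemma now yields
\[
2^l\Lambda(2^{-l/q}\rho^{1/2}x\rho^{1/2})+\tau(\rho-1-\log\rho)\le U\qquad(l\ge0).
\]
In particular, $\rho$ has full support. For small $\kappa>0$, the projection $e=1_{[\kappa,\infty)}(\rho)$ has $\tau(1-e)<\epsilon$ and $\phi(2^{-l/q}exe)\le2\kappa^{-2}U2^{-l}$. The assertion follows by monotonicity in $\lambda$ and the bound $\phi\le1$.
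\end{proof}

We now group copies of $x$ so that the error terms in Proposition~\ref{prop:sum} are small for all coefficients at once.

\begin{prop}\label{prop:blocks}
There are a projection $e\in\M$ with $\tau(1-e)\le\theta/4$, a contraction $b\in\Gc$, an element $m\in L_0(\M)_\sa$, finite lists $c^1,c^2,\ldots$ and numbers $\sigma,\varepsilon_0\in(0,1)$ with the following property. Let $\hat x=bexeb^*-m$, and let $a$ be a finite list with $\sigma/2\le\|a\|_q^q\le\sigma$. If a sequence of operators has defect at most $\varepsilon_0$ with respect to the pairs of types $\pm a_nc^n_j\hat x$, then its sum $S$ satisfies
\[
\varepsilon_0\le\phi(S)\le\theta/4 .
\]
\end{prop}
\begin{proof}
Take $e$ and $A$ from Proposition~\ref{prop:weak}, with $\tau(1-e)\le\frac14\min(\theta,c_*)$. Let $v_j$, $w_j$ and $V$ be associated, as in \S\ref{sec:sums}, to the types $\pm a_nc_j^n\hat x$. We will arrange that $9C_0A\sigma\le\theta/4$ and that, for some $c_1>0$ and all $a$ as in the statement,
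\begin{equation}\label{eq:goal}
\tfrac12c_1\sigma\le\tau(V)\le8A\sigma,\qquad
C_0\Big(\tau(Vf)+\sum_j\|w_j\|_2^2\Big)\le\tfrac18c_1\sigma
\end{equation}
for every projection $f$ with $\tau(f)\le9C_0A\sigma$. Proposition~\ref{prop:sum} then gives the result, with $\varepsilon_0=\sigma\min(A,c_1/16C_0)$.

Suppose first that $q=2$. Then $\|exe\|_2^2\le A$. Take $b=1$, $m=E(exe)$ and $c^n=(1)$. Theorem~\ref{thm:type}\eqref{it:lower} gives $\delta(exe)>0$, so $c_1=\tau(\alpha(\hat x))>0$. We have $V\le2\sigma E(\hat x^2)$ and $\tau(V)\ge c_1\sigma$. As $E(\hat x^2)$ is integrable, $\tau(Vf)=o(\sigma)$ as $\sigma\to0$. Moreover,
\[
\|E(\beta(\lambda\hat x))\|_2\le\|\beta(\lambda\hat x)-\lambda\hat x\|_2=o(|\lambda|)\qquad(\lambda\to0),
\]
so $\sum_j\|w_j\|_2^2=o(\sigma)$. Thus~\eqref{eq:goal} holds for small $\sigma$.

Now suppose $q<2$. We take $m=0$. The numbers $\kappa,\eta,\sigma\in(0,1)$ used below will be fixed at the end. Let $\LIM$ be a Banach limit, and put
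\[
F(b)=\LIM_l\,2^l\Lambda(2^{-l/q}bexeb^*),
\]
which is finite by~\eqref{eq:compare}. By Lemma~\ref{lem:convex}, the hypothesis of Lemma~\ref{lem:critical} holds with
\[
V_b(h)=\LIM_l\tau(u_lh),\qquad u_l=2^lE\big(\alpha(2^{-l/q}bexeb^*)\big).
\]
Taking $\gamma=8(A+1)/c_*$, we get a contraction $b\in\Gc$ with $\|V_b-v\|_{\M^*}\le\eta$, where $v=\gamma(1-bb^*)$. Since $\tau(u_l)\le A$, we have $\tau(1-bb^*)\le c_*/8$. So $e'=e\wedge e_b$ has $\tau(1-e')\le c_*/2$, and Theorem~\ref{thm:type}\eqref{it:lower} gives $2^l\phi(2^{-l/q}e'xe')\ge c_*/2$. By~\eqref{eq:eb},
\[
c_1:=c_*/16\le\tau(u_l)\le A\qquad(l\ge0).
\]

Choose positive integers $k_n$ with $8A\sum_n2^{-k_n}\le\eta\sigma$. Fix $n$ and a large $l_0$. In $L_1(\M)_\sa^{k_n+1}$ with the maximum norm, the point $(v,\ldots,v)$ is at distance at most $\eta$ from the convex hull of the points $(u_l,\ldots,u_{l+k_n})$ with $l\ge l_0$. Otherwise, applying $\LIM$ to a separating functional would contradict $\|V_b-v\|_{\M^*}\le\eta$. Rounding convex coefficients upward, we obtain finitely many positive numbers $t_l\in2^{-l}\mathbb Z$ such that
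\[
1\le\sum_lt_l\le2,\qquad\Big\|\sum_lt_lu_{l+k}-v\Big\|_1\le2\eta\quad(0\le k\le k_n).
\]
Let $c^n$ have $t_l2^l$ entries equal to $2^{-l/q}$ for each $l$. Then $\|c^n\|_q^q\le2$.

If $2^{-k-1}<|a_n|^q\le2^{-k}$, then
\[
\tfrac12|a_n|^q\sum_lt_lu_{l+k+1}\le\sum_jE\big(\alpha(a_nc^n_j\hat x)\big)\le2|a_n|^q\sum_lt_lu_{l+k}.
\]
This proves the first part of~\eqref{eq:goal}. Treating the cases $k\le k_n$ and $k>k_n$ separately, it also shows that $V\le4\sigma\gamma+V'$, where $V'\ge0$ and $\tau(V')\le9\eta\sigma$. Therefore
\begin{equation}\label{eq:flat}
\tau(Vf)\le4\sigma\gamma\tau(f)+9\eta\sigma
\end{equation}
for every projection $f$. In particular, $f_0=1_{(8\sigma\gamma,\infty)}(V)$ satisfies $\tau(Vf_0)\le18\eta\sigma$.

It remains to estimate the $w_j$. Write $w_j=w_j'+w_j''$, according to the decomposition of $\beta$ into its restrictions to $[-\kappa,\kappa]$ and to the complement. For the type $\lambda\hat x$ we have
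\[
\|w_j'\|_2^2\le\kappa^2\phi(\lambda\hat x/\kappa)\le A\kappa^{2-q}|\lambda|^q,
\]
so $\sum_j\|w_j'\|_2^2\le4A\kappa^{2-q}\sigma$. Outside $[-\kappa,\kappa]$ we have $|\beta|\le\alpha/\kappa$. Hence $\pm w_j''\le v_j/\kappa$, which implies
\[
\|w_j''\|_1\le\tau(v_j)/\kappa,\qquad\|w_j''\|_2^2\le\tau(|w_j''|v_j)/\kappa .
\]
Using $\|w_j''\|\le\frac12$ and $v_j\le2f_0v_jf_0+16\sigma\gamma$, we get
\[
\sum_j\|w_j''\|_2^2\le\kappa^{-1}\tau(Vf_0)+16\sigma\gamma\kappa^{-2}\tau(V).
\]
Together with~\eqref{eq:flat}, this bounds the left side of the second inequality in~\eqref{eq:goal} by
\[
C\sigma\big(\kappa^{2-q}+\eta/\kappa+\sigma/\kappa^2\big),
\]
where $C$ depends only on $A$ and $\gamma$. We choose $\kappa$, then $\eta$, and then $\sigma$ sufficiently small.
\end{proof}

\section{Subspaces isomorphic to $\ell_q$}\label{sec:main}

In this section we prove the main theorem and its consequences. Scalars may be real or complex.

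\begin{thm}\label{thm:main}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state. Every infinite dimensional, closed, locally bounded subspace $X$ of $L_0(\M)$ contains a subspace isomorphic to $\ell_q$ for some $0<q\le2$.
\end{thm}
\begin{proof}
We first regard $X$ as a real space. The map $y\mapsto\re y\oplus\im y$ lets us assume that its elements are self-adjoint. By Proposition~\ref{prop:Lr} with exponent $2r$, and the inequality $\phi\le\|\cdot\|_r^r$, we may further assume that the quasi-norm of $X$ is equivalent to both $\|\cdot\|_r$ and $\|\cdot\|_{2r}$. After passing to a separable subspace and to the von Neumann algebra that it generates, we are in the setting of \S\ref{sec:types}. We use the objects provided by Theorem~\ref{thm:type} and Proposition~\ref{prop:blocks}.

Fix a sequence in $X$ whose types converge to $x$; it is bounded. We will choose terms $y_{n,j}$ and $y_{n,j}'$ of this sequence and put
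\[
z_n=\sum_jc_j^n(y_{n,j}-y'_{n,j})\in X .
\]
There are bounds $\|z_n\|_r\le B_n$ that do not depend on these choices. Take finite sets $\Sigma_n\subset[-1,1]$, containing $0$, that are fine enough for the following to hold: for every finite list $a$ with $\|a\|_q^q=\sigma$, there is $a'$ with $a_n'\in\Sigma_n$ and $|a_n'|\le|a_n|$ such that
\begin{equation}\label{eq:net}
\|a'\|_q^q\ge\sigma/2,\qquad\sum_n|a_n-a_n'|^rB_n^r\le\varepsilon_0/2 .
\end{equation}

Order the pairs $(n,j)$ lexicographically. For coefficients $a_n'\in\Sigma_n$, consider the sequence formed by the pairs of operators
\[
a_n'c_j^n(bey_{n,j}eb^*-m),\qquad-a_n'c_j^n(bey'_{n,j}eb^*-m).
\]
We choose the vectors one at a time. At the $i$-th step, the earlier vectors are fixed and only finitely many of the sets $\Sigma_n$ are involved. So there are only finitely many possible test operators and coefficients at this step, and all these test operators belong to $\M$. By convergence of types, the next vector can be chosen so that the $i$-th term of the defect, with respect to the types $\pm a_n'c_j^n\hat x$, is at most $2^{-i}\varepsilon_0$ for every choice of coefficients.

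Now let $\|a\|_q^q=\sigma$, let $a'$ be as in~\eqref{eq:net}, and put $y=\sum_na_n'z_n$. The terms involving $m$ cancel in pairs, so Proposition~\ref{prop:blocks} gives
\[
\varepsilon_0\le\phi(beyeb^*)\le\theta/4 .
\]
The first inequality implies $\|y\|_r^r\ge\varepsilon_0$. The second shows that $beyeb^*$ is the sum of a contraction and an operator of rank at most $\theta/4$. Hence $y$ is the sum of an operator of norm at most $\|b^{-1}\|^2$ and one of rank at most $3\theta/4$. By~\eqref{eq:PZ}, $\|y\|_r\le\|b^{-1}\|^2/\theta$. Using~\eqref{eq:net}, we conclude that
\[
\frac{\varepsilon_0}2\le\Big\|\sum_na_nz_n\Big\|_r^r\le\Big(\frac{\|b^{-1}\|^2}\theta\Big)^r+\frac{\varepsilon_0}2 .
\]
By homogeneity, $(z_n)$ is equivalent to the unit vector basis of real $\ell_q$.

Suppose finally that $X$ is complex. The formula $Ta=\sum_na_nz_n$ defines a bounded operator from complex $\ell_q$ to $X$. Taking real and imaginary parts of $a$ shows that $\|Ta\|_X+\|T\bar a\|_X\ge c\|a\|_q$ for some $c>0$. If $T$ is bounded below on the closed span of some tail of the basis, we are done. Otherwise there are disjointly supported unit vectors $a^k$ for which $\|Ta^k\|_X$ tends to $0$ so fast that $\|Ta\|_X\le\frac c2\|a\|_q$ on their span. Then $T$ is bounded below on the closed span of the vectors $\overline{a^k}$, which is isometric to $\ell_q$.
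\end{proof}

Local boundedness cannot be omitted, since $L_0(0,1)$ contains the product space $\mathbb R^{\mathbb N}$, which contains no $\ell_q$. For $p\ge1$, the next statement is the theorem of Gao and Huang~\cite{GH}.

\begin{cor}\label{cor:Lp}
Let $\Ac$ be an arbitrary von Neumann algebra and let $0<p<2$. Every infinite dimensional closed subspace of $L_p(\Ac)$ contains a subspace isomorphic to $\ell_q$ for some $q\in[p,2]$.
\end{cor}
\begin{proof}
As a real space, $L_p(\Ac)$ is isomorphic to $L_p(\Ac\oplus\Ac)_\sa$. Proposition~\ref{prop:Haagerup} and Theorem~\ref{thm:main} give a real copy of $\ell_q$, and the last paragraph of the preceding proof gives a complex one. We have $q\ge p$ because $L_p(\Ac)$ is $p$-normed if $p\le1$ and has Rademacher type $p$ if $1\le p<2$.
\end{proof}

For a symmetric quasi-Banach function space $\mathsf E$ on $(0,1)$, let $\mathsf E(\M)$ be the space of all $y\in L_0(\M)$ with $\mu(y)\in\mathsf E$, with the quasi-norm $\|\mu(y)\|_{\mathsf E}$. We combine Theorem~\ref{thm:main} with the usual Kadec--Pe\l czy\'nski argument (compare~\cite{Ra}).

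\begin{cor}\label{cor:sym}
Let $\mathsf E$ be order continuous and let $\M$ be as in Theorem~\ref{thm:main}. Every infinite dimensional closed subspace $X$ of $\mathsf E(\M)$ contains either some $\ell_q$ with $0<q\le2$ or a sequence equivalent to a normalized disjoint sequence in $\mathsf E$. Consequently, if every infinite dimensional closed subspace of $\mathsf E$ contains some $\ell_q$, then the same is true of $\mathsf E(\M)$.
\end{cor}
\begin{proof}
If the topology of $X$ is that of convergence in measure, then Theorem~\ref{thm:main} applies. Otherwise $X$ contains a normalized sequence that tends to $0$ in measure. Pass to a subsequence and remove small and large singular values. By order continuity, this produces, with arbitrarily small errors, bounded operators $y_n$ whose ranks can be chosen successively, each as small as we wish.

Let $L_n$ and $R_n$ be the joins of the left and of the right supports of the $y_k$ with $k\ge n$. The operators
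\[
y_n'=(1-L_{n+1})y_n(1-R_{n+1})=(L_n-L_{n+1})y_n(R_n-R_{n+1})
\]
have mutually orthogonal left supports and mutually orthogonal right supports. So they are isometrically equivalent to a disjoint sequence in $\mathsf E$. The difference $y_n-y_n'$ has operator norm at most $2\|y_n\|$ and rank at most $2\sum_{k>n}\rk y_k$. Its quasi-norm is therefore as small as we wish, and the small perturbation principle finishes the proof.
\end{proof}

The proof of Theorem~\ref{thm:main} neither identifies $q$ nor gives almost isometric copies. In view of~\cite{KM} and~\cite{GL}, this leaves the following question.

\begin{ques}
In Theorem~\ref{thm:main}, can $q$ be taken to be the supremum of the Rademacher types of $X$? When $p<1$, can the copy of $\ell_q$ in Corollary~\ref{cor:Lp} be chosen almost isometric?
\end{ques}

\end{document}
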